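\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\PFD}{\mathbf{PFD}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\imprope}{\mathrm{imprope}}
\newcommand{\prope}{\mathrm{prope}}
\newcommand{\pindeg}{\mathrm{pindeg}}
\newcommand{\scrc}{\mathcal C}
\newcommand{\scrs}{\mathcal S}
\newcommand{\sch}{\mathsf s}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\title{Total positivity of some polynomials that enumerate
partial functional digraphs\\ by cycles and improper edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
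\maketitle

\begin{abstract}
Chen and Sokal enumerated partial functional digraphs with a weight $x$ for
each vertex of out-degree 0, a weight $y$ for each improper edge, and a weight
$m!\,\phi_m$ for each vertex with $m$ proper incoming edges. They proved that
the resulting polynomials are coefficientwise Hankel-totally positive when
$\bphi$ is Toeplitz-totally positive. We add a weight $\lambda$ for each cycle
and prove that Hankel-total positivity holds jointly in $x,y,\lambda$, for
every order and over every partially ordered commutative ring. We also weaken
the hypothesis on $\bphi$ in their Hankel theorem, and determine the real
$\lambda$ for which the coefficient matrix is totally positive. Finally we show
that the cyclic vertices cannot be given an independent weight. This disproves
Sokal's conjectures on the ordered-forest polynomials and the bivariate
functional-digraph polynomials. The positive results use an invariant cone
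spanned by Grothendieck polynomials; the negative result uses estimates for
orthogonal polynomials.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification (MSC 2010) codes:}
05A15 (Primary); 05C05, 05C30, 05E05, 15B48, 44A60 (Secondary).

\section{Introduction and statement of results}

There are $\binom nk n^{n-k}$ maps into $[n]=\{1,\ldots,n\}$ that are defined
at all but $k$ points of $[n]$. Drawing an edge from each point to its image
gives a \defn{partial functional digraph}: a digraph on $[n]$ with all
out-degrees 0 or 1. We write $\PFD_n$ for the set of these. Each component of
$D\in\PFD_n$ is either a tree directed towards a vertex of out-degree 0, or a
directed cycle with trees attached. Let $\deg0(D)$ and $\cyc(D)$ be the numbers
of components of the two kinds. Then
\begin{equation}
 \sum_{n\ge0}\frac{t^n}{n!}\sum_{D\in\PFD_n}x^{\deg0(D)}\lambda^{\cyc(D)}
 \;=\;\frac{e^{xT(t)}}{[1-T(t)]^{\lambda}}\,,
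 \label{eq.basic}
\end{equation}
where $T(t)=\sum_{n\ge1}n^{n-1}t^n/n!$ is the tree function.

This paper concerns total positivity for refinements of \eqref{eq.basic}.
A matrix is \defn{totally positive} (TP) if it has no negative minor, and TP of
order $r$ (TP$_r$) if it has none of size at most $r$. For polynomial entries,
\defn{coefficientwise} total positivity asks that the minors have nonnegative
coefficients. A sequence $(a_n)_{n\ge0}$ is \defn{Hankel-TP} or
\defn{Toeplitz-TP} if the matrix $(a_{i+j})_{i,j\ge0}$ or
$T_\infty(\bm a)=(a_{i-j})_{i,j\ge0}$, respectively, is TP
(here $a_n=0$ for $n<0$).

Following Chen and Sokal \cite{CS}, call an edge $j\to i$ \defn{improper} if
some vertex $k\le i$ has a directed path, possibly of length zero, to $j$.
The other edges are \defn{proper}. Edges on cycles are always improper. Put
\[
 T_n(x,y,z,\lambda)\;=\;\sum_{D\in\PFD_n}
 x^{\deg0(D)}\,y^{\imprope(D)}\,z^{\prope(D)}\,\lambda^{\cyc(D)},
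\]
where $\imprope(D)$ and $\prope(D)$ count the improper and proper edges.
The first few are
\[
 T_0=1,\qquad T_1=x+\lambda y,\qquad
 T_2=(x+\lambda y)^2+(x+\lambda y)z+xy+2\lambda y^2 .
\]
Our first result is:

\begin{theorem}\label{thm.yz}
The sequence $\bigl(T_n(x,y,z,\lambda)\bigr)_{n\ge0}$ is coefficientwise
Hankel-totally positive, jointly in $x,y,z,\lambda$.
\end{theorem}

The cases $\lambda=0$ and $\lambda=1$ are due to Sokal \cite{Sokal} and to Chen
and Sokal \cite{CS}. The case $x=0$, $y=z=1$ is
\cite[Conjecture~6.9(b)]{Sokal}, which Zhu \cite{Zhu26} has recently proved.
Zhu shows more generally that $\exp\sum_i\lambda_iK_i(t)$ is the exponential
generating function of a sequence that is coefficientwise Hankel-TP in the
$\lambda_i$, provided that each $K_i'$ is the exponential generating function
of a real Stieltjes moment sequence. That criterion can give positivity in
component weights such as $x$ and $\lambda$. The weights inside the components,
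such as $y$ and $z$, must be fixed real numbers.

Theorem~\ref{thm.yz} extends to infinitely many variables. Let $\pindeg_D(i)$
be the number of proper edges entering $i$. For $\bphi=(\phi_m)_{m\ge0}$ write
$\widehat\phi_m=m!\,\phi_m$ and $\Phi(s)=\sum_m\phi_ms^m$, and define
\begin{equation}
 T_n(x,y,\lambda,\bphi)\;=\;\sum_{D\in\PFD_n}
 x^{\deg0(D)}\,y^{\imprope(D)}\,\lambda^{\cyc(D)}
 \prod_{i=1}^n\widehat\phi_{\pindeg_D(i)} .
 \label{def.T}
\end{equation}
Taking $\phi_m=z^m/m!$ gives back $T_n(x,y,z,\lambda)$. Our main positive
result is:

\begin{theorem}\label{thm.main}
Let $1\le r\le\infty$, and let $\bphi$ be a sequence in a partially ordered
commutative ring that is Toeplitz-TP$_r$. Then
$\bigl(T_n(x,y,\lambda,\bphi)\bigr)_{n\ge0}$ is coefficientwise Hankel-TP$_r$,
jointly in $x,y,\lambda$.
\end{theorem}

At $\lambda=1$ this is the Hankel part of the main theorem of Chen and Sokal
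\cite[Proposition~1.7 and Theorem~1.8(b)]{CS}. At $\lambda=0$ it is the
corresponding theorem for forests \cite{Sokal}. Our method also shows that the
Toeplitz hypothesis in the Chen--Sokal theorem can be relaxed:

\begin{theorem}\label{thm.kappa}
Let $R$ be a partially ordered commutative ring that contains the positive
rationals as nonnegative elements. Suppose that
$\Phi(s)=\widetilde\Phi(s)\,(1-zs)^{-1-\kappa}$, where the coefficient sequence
of $\widetilde\Phi$ is Toeplitz-TP$_r$ in $R$. Then
$\bigl(T_n(x,y,1,\bphi)\bigr)_{n\ge0}$ is coefficientwise Hankel-TP$_r$,
jointly in $x,y,z,\kappa$.
\end{theorem}

This covers, for instance, $\Phi(s)=(1-s)^{-3/2}$, whose Toeplitz matrix has a
$3\times3$ minor equal to $\binom{3/2}{3}=-\frac1{16}$.

The other part of \cite[Theorem~1.8]{CS} concerns the lower-triangular matrix
$\mathsf T(y,\lambda,\bphi)=\bigl([x^k]\,T_n(x,y,\lambda,\bphi)\bigr)_{n,k\ge0}$
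at $\lambda=1$. This part is sensitive to $\lambda$, and we find the exact range:

\begin{theorem}\label{thm.triangle}
Let $1\le r<\infty$, let $\bphi$ be a real Toeplitz-TP$_r$ sequence with
$\phi_0>0$, and let $\lambda$ be real. Then $\mathsf T(y,\lambda,\bphi)$ is
coefficientwise TP$_r$ in $y$ if and only if
$\lambda\in\{0,1,\ldots,r-2\}\cup[r-1,\infty)$.
\end{theorem}

In \eqref{def.T} each cyclic vertex contributes a factor $y$ through its
outgoing edge. It is natural to ask for an independent indeterminate $w$ in its
place. The basic example is given by the polynomials $D_n(w,\lambda)$ that
count functional digraphs (all out-degrees 1) by cyclic vertices and cycles:
\begin{equation}
 \sum_{n\ge0}D_n(w,\lambda)\,\frac{t^n}{n!}\;=\;[1-wT(t)]^{-\lambda}.
 \label{def.D}
\end{equation}
The polynomials $D_n(w,1)$ also count ordered forests of rooted trees by number
of trees. Sokal \cite[Section~6]{Sokal} conjectured that $(D_n(w,1))_{n\ge0}$
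is coefficientwise Hankel-TP in $w$, and that $(D_n(w,\lambda))_{n\ge0}$ is
coefficientwise Hankel-TP jointly in $w$ and $\lambda$. Zhu proved two nearby
statements: $(D_n(w,1)/n!)_{n\ge0}$ is coefficientwise Hankel-TP in $w$
\cite{Zhu22}, and $(D_n(w,\lambda))_{n\ge0}$ is coefficientwise Hankel-TP in
$\lambda$ for each fixed real $w\ge0$ \cite[Theorem~1.3]{Zhu26}. Nevertheless,
both conjectures are false.

\begin{theorem}\label{thm.false}
\hfill
\begin{itemize}
\item[(a)] Form the polynomials $a_n=D_{n+1}(w,\lambda)/(\lambda w)$, fix
$\lambda\in[0,1]$, and put $\Delta_k(w)=\det(a_{i+j})_{0\le i,j<k}$. There is a
constant $c>0$ such that
\[
 \Delta_k(-1)\;\ge\;e^{ck^2}\Delta_k(1)\;>\;0
\]
for all sufficiently large $k$. In particular, $\Delta_k(w)$ has a negative
coefficient for all sufficiently large $k$.
\item[(b)] Let $\bphi$ be any real sequence with $\phi_0>0$. If the edges on
cycles are given weight $w$ instead of $y$ in \eqref{def.T}, then the resulting
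sequence is not coefficientwise Hankel-TP in $w,y$, even at $x=0$, $\lambda=1$.
\end{itemize}
\end{theorem}

The case $\lambda=1$ of (a) refutes both conjectures. The case $\lambda=0$ does
the same for the analogous statement about connected functional digraphs.

The proofs in \cite{Sokal,CS} factor a production matrix into totally positive
matrices. For general $\lambda$ the analogous factorization contains the
Toeplitz matrix of $(1-ys)^{-\lambda}$, which is not TP. We therefore work
separately with each size of minor, using a basis that depends on that size.
Section~\ref{sec.prelim} collects the background results.
Section~\ref{sec.cone} constructs the cone spanned by this basis and proves its
invariance properties. Section~\ref{sec.proofs} derives a general criterion
(Theorem~\ref{thm.general}) and proves Theorems~\ref{thm.yz}--\ref{thm.triangle}.
Section~\ref{sec.false}, which does not depend on Sections~\ref{sec.cone}
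and~\ref{sec.proofs}, proves Theorem~\ref{thm.false}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Partially ordered rings and Hankel minors}

A \defn{partially ordered commutative ring} is a commutative ring with a subset
$\mathcal P$ of ``nonnegative'' elements that contains $0$ and $1$, is closed
under sums and products, and satisfies $\mathcal P\cap(-\mathcal P)=\{0\}$.
Squares need not be nonnegative. Polynomial rings over such a ring are ordered
coefficientwise.

We write $\N=\{0,1,\ldots\}$. An \defn{index set} is a strictly increasing
$r$-tuple in $\N$, and $\delta=(0,1,\ldots,r-1)$. To an index set
$N=(n_1,\ldots,n_r)$ we attach the partition $\mu$ with
$\mu_{r+1-q}=n_q-q+1$. Schur polynomials are written $\sch_\mu$; for their
standard properties see \cite[Chapter~7]{Stanley}.

The following standard consequence of the Littlewood--Richardson rule lets us
consider only minors on the initial rows of a Hankel matrix. Schur alternants
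are used for a related purpose in \cite{Zhu26}.

\begin{lemma}\label{lem.hankel}
Every $r\times r$ minor of $(a_{i+j})_{i,j\ge0}$ is a linear combination, with
universal coefficients in $\N$, of the minors $\det(a_{p-1+k_q})_{p,q=1}^r$,
where $(k_1,\ldots,k_r)$ runs over index sets.
\end{lemma}

\begin{proof}
We may take the $a_n$ to be indeterminates. For an index set $I$ put
$V_I=\det(X_p^{i_q})_{p,q=1}^r$. Since $V_I/V_\delta$ is a Schur polynomial, we
have $V_IV_J=\sum_Kc_{IJ}^K\,V_\delta V_K$ with $c_{IJ}^K\in\N$. The linear map
$X_1^{n_1}\cdots X_r^{n_r}\mapsto a_{n_1}\cdots a_{n_r}$ sends $V_IV_J$ to
$r!\det(a_{i_p+j_q})$. Apply this map and cancel $r!$.
\end{proof}

\subsection{Reverse plane partitions}

A \defn{reverse plane partition} of skew shape $\nu/\mu$ is a filling by
positive integers that increases weakly along rows and columns. Lam and
Pylyavskyy \cite{LP} introduced the dual stable Grothendieck polynomial
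\[
 g_{\nu/\mu}(\beta_1,\ldots,\beta_d)\;=\;\sum_{\tau}\ \prod_{i=1}^d
 \beta_i^{\,\#\{\text{columns of $\tau$ that contain $i$}\}},
\]
summed over reverse plane partitions $\tau$ of shape $\nu/\mu$ with entries at
most $d$. The number $\Omega_{\nu/\mu}(d)=g_{\nu/\mu}(1,\ldots,1)$ of such
fillings is a polynomial in $d$. We use two known positivity theorems.

\begin{theorem}[Galashin {\cite[Corollary~2]{Galashin}}]\label{thm.galashin}
We have $g_{\nu/\mu}=\sum_{|\pi|\le|\nu/\mu|}h^\pi_{\nu/\mu}\,\sch_\pi$, where
the $h^\pi_{\nu/\mu}$ are nonnegative integers independent of $d$.
\end{theorem}

\begin{theorem}[Ferroni, Morales and Panova {\cite[Theorem~1.1]{FMP}}]
\label{thm.fmp}
The polynomial $\Omega_{\nu/\mu}$ has nonnegative rational coefficients.
\end{theorem}

The second is needed only for the statements that involve $\kappa$.

\subsection{The exponential generating function}

Let $G(t)$ be the exponential generating function of labeled rooted trees, with
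a weight $y$ for each improper edge and $\widehat\phi_m$ for each vertex with
$m$ proper incoming edges (all edges point towards the root). By
\cite[Proposition~4.7(d)]{CS}, which extends work of Dumont and Ramamonjisoa
\cite{DR},
\begin{equation}
 G'(t)\;=\;\frac{\Phi(G(t))}{1-yG(t)}\,,\qquad G(0)=0 .
 \label{eq.ode}
\end{equation}

\begin{proposition}\label{prop.egf}
If the edges on cycles are given weight $w$ instead of $y$ in \eqref{def.T},
the resulting polynomials have exponential generating function
$e^{xG(t)}\,[1-wG(t)]^{-\lambda}$. In particular, this holds for
$T_n(x,y,\lambda,\bphi)$ with $w=y$.
\end{proposition}

\begin{proof}
Delete the edges on cycles. What remains is a forest, rooted at the cyclic
vertices and the vertices of out-degree 0. Each remaining edge is proper in the
forest exactly when it was proper in the digraph, and the deleted edges were
improper, so proper in-degrees are unchanged. A weighted digraph is thus a set
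of trees, each with a factor $x$, together with a set of cycles of trees. A
cycle of $j$ trees has a factor $\lambda w^j$. The exponential formula gives
$\exp\bigl(xG+\lambda\sum_{j\ge1}w^jG^j/j\bigr)$.
\end{proof}

\section{An invariant cone of alternants}\label{sec.cone}

\subsection{The basis}

Let $x,y,\lambda,\kappa$, $\bphi=(\phi_m)_{m\ge0}$ and $\bpsi=(\psi_m)_{m\ge0}$
be indeterminates, and let $\Psi(s)=\sum_m\psi_ms^m$. We work with formal power
series in $s$ over $\Q[x,y,\lambda,\kappa,\bphi,\bpsi]$, and put
\[
 u\;=\;\frac1{1-ys}\,,\qquad e_{n,a}\;=\;s^nu^a .
\]
For series $f_1,\ldots,f_r$ we write
\[
 f_1\wedge\cdots\wedge f_r\;=\;\det\bigl(f_q(s_p)\bigr)_{p,q=1}^r ,
\]
an antisymmetric series in $s_1,\ldots,s_r$. If $Q$ is an operator on series in
$s$, then $Q^{\otimes r}$ applies $Q$ in each of the $r$ variables. Thus
$Q^{\otimes r}(f_1\wedge\cdots\wedge f_r)=Qf_1\wedge\cdots\wedge Qf_r$. A series
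is identified with the operator of multiplication by it. All the operations
below are continuous for the filtration by total degree in the $s_p$, so they
may be applied termwise to infinite expansions.

For an index set $N$ define
\begin{equation}
 E_N\;=\;e_{n_1,0}\wedge e_{n_2,1}\wedge\cdots\wedge e_{n_r,r-1}.
\end{equation}
This equals $s^{n_1}\wedge\cdots\wedge s^{n_r}$ plus terms of higher total
degree. Hence every antisymmetric series has a unique, possibly infinite,
expansion in the $E_N$. For an index set $M$ define also
\[
 \ell_M(W)\;=\;[s_1^{m_1}\cdots s_r^{m_r}]\;
 W\prod_{p=1}^r(1-ys_p)^{p-1},
\]
so that
\begin{equation}
 \ell_M(f_1\wedge\cdots\wedge f_r)\;=\;
 \det\bigl([s^{m_p}]\,(1-ys)^{p-1}f_q\bigr)_{p,q=1}^r .
 \label{eq.ell}
\end{equation}

\begin{lemma}\label{lem.pieri}
Let $\mu,\nu$ be the partitions attached to $N,M$, and let $\beta$ be an
indeterminate. Then
\[
 \ell_M\Bigl(E_N\prod_{p=1}^r\frac1{1-\beta s_p}\Bigr)\;=\;
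 \begin{cases}
 \beta^{c}\,y^{|\nu/\mu|-c}&\text{if }\mu\subseteq\nu,\\
 0&\text{otherwise,}
 \end{cases}
\]
where $c$ is the number of nonempty columns of $\nu/\mu$. In particular,
$\ell_M(W)$ is the coefficient of $E_M$ in $W$.
\end{lemma}

\begin{proof}
By \eqref{eq.ell} we must evaluate $\det(C_{pq})$, where
\[
 C_{pq}\;=\;[s^{m_p-n_q}]\,\frac{(1-ys)^{p-q}}{1-\beta s}\,.
\]
If $m_k<n_k$ for some $k$, then $C_{pq}=0$ whenever $p\le k\le q$, and the
determinant vanishes. So assume that $m_q\ge n_q$ for all $q$, that is,
$\mu\subseteq\nu$. For $p\ge q$ we then have $m_p-n_q\ge p-q$, and therefore
\[
 C_{pq}\;=\;\beta^{m_p-n_q-(p-q)}(\beta-y)^{p-q}\qquad(p\ge q).
\]
For $p=r,r-1,\ldots,2$ in turn, subtract $\beta^{m_p-m_{p-1}-1}(\beta-y)$ times
row $p-1$ from row $p$. This makes the matrix upper triangular.

Put $d_1=0$ and $d_p=\max(0,\,m_{p-1}-n_p+1)$ for $p\ge2$. Then
$(\beta-y)\,C_{p-1,p}=\beta^{d_p}-y^{d_p}$ for $p\ge2$, so the $p$th diagonal
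entry is now $\beta^{m_p-n_p-d_p}y^{d_p}$. Here $m_p-n_p$ is the number of
boxes in row $r+1-p$ of $\nu/\mu$, and $d_p$ is the number of those that have a
box of $\nu/\mu$ directly below them. Each nonempty column has exactly one
lowest box, which gives the formula.

Setting $\beta=0$ shows that $\ell_M(E_N)$ is 1 if $M=N$ and 0 otherwise.
\end{proof}

\noindent{\bf Remark.}
After division by the Vandermonde determinant and by $\prod_pu(s_p)^{r-1}$, the
series $E_N$ becomes the Grothendieck polynomial of shape $\mu$ with parameter
$-y$, in its bialternant form \cite{IN}. Lemma~\ref{lem.pieri} is a form of the
known duality with the polynomials $g_{\nu/\mu}$ \cite{LP}, and a one-variable
case of their Jacobi--Trudi formula \cite{AY,Kim}. We have included the proof
because it is short.

\subsection{Operations that preserve the cone}

Let $\scrs_r$ be the set of polynomials with nonnegative rational coefficients
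in $x,y,\lambda,\kappa$ and the minors of size at most $r$ of $T_\infty(\bphi)$
and $T_\infty(\bpsi)$. We treat in parallel the case $\kappa=0$, and in that
case we require the coefficients to be nonnegative {\em integers}. Define
\[
 \scrc_r\;=\;\Bigl\{\sum_Nc_NE_N\colon\ c_N\in\scrs_r\Bigr\},
\]
where $N$ runs over index sets of size $r$.

\begin{lemma}\label{lem.mult}
The operators $\Phi^{\otimes r}$, $\Psi^{\otimes r}$ and
$(u^\kappa)^{\otimes r}$ map $\scrc_r$ into itself.
\end{lemma}

\begin{proof}
Chains $\mu=\mu^0\subseteq\mu^1\subseteq\cdots\subseteq\mu^d=\nu$ correspond
bijectively to reverse plane partitions of shape $\nu/\mu$ with entries at most
$d$. Applying Lemma~\ref{lem.pieri} $d$ times therefore gives
\begin{equation}
 \ell_M\Bigl(E_N\prod_{p=1}^r\prod_{i=1}^d\frac1{1-\beta_is_p}\Bigr)
 \;=\;y^{|\nu/\mu|}\,g_{\nu/\mu}(\beta_1/y,\ldots,\beta_d/y)
 \label{eq.rpp}
\end{equation}
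if $\mu\subseteq\nu$, and zero otherwise. By the Cauchy identity the double
product is $\sum_\pi\sch_\pi(\beta_1,\ldots,\beta_d)\,\sch_\pi(s_1,\ldots,s_r)$.
Take $d$ large and compare coefficients of $\sch_\pi(\beta_1,\ldots,\beta_d)$.
Theorem~\ref{thm.galashin} shows that $\ell_M\bigl(\sch_\pi(s_1,\ldots,s_r)E_N\bigr)$
is either zero or $h^\pi_{\nu/\mu}\,y^{|\nu/\mu|-|\pi|}$. It therefore lies in
$\N[y]$, and multiplication by any Schur polynomial preserves $\scrc_r$.

Next, the Cauchy--Binet formula gives
\[
 \Phi\wedge s\Phi\wedge\cdots\wedge s^{r-1}\Phi
 \;=\;\sum_J\det(\phi_{j_p-q+1})_{p,q=1}^r\;
 s^{j_1}\wedge\cdots\wedge s^{j_r},
\]
summed over index sets $J$. Divide by $1\wedge s\wedge\cdots\wedge s^{r-1}$.
This expresses $\prod_p\Phi(s_p)$ as a series in Schur polynomials whose
coefficients are $r\times r$ minors of $T_\infty(\bphi)$. The claim for $\Phi$
follows, and $\Psi$ is handled identically.

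Finally, put $\beta_1=\cdots=\beta_d=y$ in \eqref{eq.rpp}. We find that
$\ell_M\bigl((u^\kappa)^{\otimes r}E_N\bigr)$ equals
$y^{|\nu/\mu|}\Omega_{\nu/\mu}(\kappa)$, or zero if $\mu\not\subseteq\nu$,
whenever $\kappa$ is a positive integer. Both sides are polynomials in
$\kappa$, so they agree identically, and Theorem~\ref{thm.fmp} applies.
\end{proof}

Call a list $(n_1,a_1),\ldots,(n_r,a_r)$ of pairs in $\N^2$
\defn{admissible} if
\[
 n_1\le\cdots\le n_r,\qquad a_1\le\cdots\le a_r,\qquad
 a_q\ge q-1\ \text{ for all }q .
\]

\begin{lemma}[Straightening]\label{lem.straight}
For an admissible list, $W=e_{n_1,a_1}\wedge\cdots\wedge e_{n_r,a_r}$ belongs to
$\scrc_r$.
\end{lemma}

\begin{proof}
Fix $M$. We show that $\ell_M(W)\in\N[y]$ by induction on
$h=\sum_q(m_q-n_q+a_q)$. If $\sum n_q>\sum m_q$, then $\ell_M(W)=0$ by degree;
this covers all $h<0$. We may also assume that consecutive pairs in the list
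are distinct, since otherwise $W=0$, and that the list is not the one defining
some $E_N$. We shall apply the identity
\begin{equation}
 e_{n,a}\;=\;e_{n,a-1}+y\,e_{n+1,a}
 \label{eq.rel}
\end{equation}
to one factor, say the $j$th. Both resulting lists have a smaller value of $h$.
So it is enough to choose $j$ in such a way that each of them is admissible or
has a vanishing wedge product.

{\em Case 1: $a_q>q-1$ for some $q$.} Take the least such $q$, and let $j$ be
the largest index with $n_j=n_q$. Raising $n_j$ by 1 preserves admissibility.
If $j=q$, then lowering $a_j$ by 1 also preserves it, because $a_{q-1}=q-2$
when $q>1$. If $j>q$, then $a_q<\cdots<a_j$, because the pairs are distinct.
Hence $a_j>a_{j-1}$ and $a_j>j-1$, and again we may lower $a_j$.

{\em Case 2: $a_q=q-1$ for all $q$.} The $n_q$ are then not strictly
increasing. Let $j$ be the largest index with $n_{j-1}=n_j$. Lowering $a_j$
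makes factors $j-1$ and $j$ equal, so that term vanishes. Raising $n_j$
preserves admissibility.
\end{proof}

Now introduce the operator
\[
 L\;=\;\frac d{ds}+x+\lambda yu .
\]
For an antisymmetric series $W$ in $r$ variables, $1\wedge W$ denotes the
antisymmetric series in $r+1$ variables obtained by extending
$f_1\wedge\cdots\wedge f_r\mapsto1\wedge f_1\wedge\cdots\wedge f_r$ linearly and
continuously.

\begin{lemma}\label{lem.ops}
If $W\in\scrc_r$, then $L^{\otimes r}W\in\scrc_r$, $u^{\otimes r}W\in\scrc_r$
and $1\wedge u^{\otimes r}W\in\scrc_{r+1}$.
\end{lemma}

\begin{proof}
It suffices to treat $W=E_N$. Since $u'=yu^2$, we have
\[
 L\,e_{n,a}\;=\;n\,e_{n-1,a}+x\,e_{n,a}+(\lambda+a)y\,e_{n,a+1}.
\]
Thus $L^{\otimes r}E_N$ is a combination, with coefficients in
$\N[x,y,\lambda]$, of wedge products whose lists $(n'_q,a'_q)$ satisfy
$n'_q\in\{n_q-1,n_q\}$, $n'_q\ge0$ and $a'_q\in\{q-1,q\}$. These lists are
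admissible, because $N$ is strictly increasing. The list
$(n_1,1),\ldots,(n_r,r)$ of $u^{\otimes r}E_N$ is admissible, and it remains so
when $(0,0)$ is put in front. Now apply Lemma~\ref{lem.straight}.
\end{proof}

The factor $u$ in the last assertion makes room for the new pair $(0,0)$. In
the application it comes from the denominator of \eqref{eq.ode}. This is where
it matters that cyclic and noncyclic improper edges have the same weight.

\section{Proof of Theorems~\ref{thm.yz}--\ref{thm.triangle}}\label{sec.proofs}

\subsection{A criterion for Hankel-total positivity}

\begin{theorem}\label{thm.general}
Define $G(t)$ and $(a_n)_{n\ge0}$ by $G(0)=0$ and
\[
 G'\;=\;\frac{\Phi(G)\,\Psi(G)}{(1-yG)^{1+\kappa}}\,,\qquad
 \sum_{n\ge0}a_n\frac{t^n}{n!}\;=\;\frac{\Psi(G)\,e^{xG}}{(1-yG)^{\lambda}}\,.
\]
Then every $r\times r$ minor of $(a_{i+j})_{i,j\ge0}$ is a polynomial with
nonnegative rational coefficients in $x,y,\lambda,\kappa$ and the minors of
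size at most $r$ of $T_\infty(\bphi)$ and $T_\infty(\bpsi)$. When $\kappa=0$,
the coefficients can be taken to be nonnegative integers.
\end{theorem}

The case $y=0$ gives \cite[Corollary~2.28(b)]{CS}, the general criterion on
which that paper is based.

\begin{proof}
Put $A=\Phi\Psi u^{1+\kappa}$ and $F=\Psi e^{xs}u^\lambda$. By the chain rule,
$a_n$ is the constant term of $(A\,\frac d{ds})^nF$. Define the operators
\[
 Q\;=\;u^\kappa\,\Phi\,L\,\Psi,\qquad P\;=\;uQ .
\]
For any series $g$ we have $A\,(Fg)'=F\cdot Pg$. Consequently
\begin{equation}
 a_n\;=\;\psi_0\,(P^n1)(0).
 \label{eq.an}
\end{equation}

We claim that for each index set $K=(k_1,\ldots,k_r)$,
\[
 W_K\;=\;P^{k_1}1\wedge\cdots\wedge P^{k_r}1\;\in\;\scrc_r .
\]
By Lemmas~\ref{lem.mult} and~\ref{lem.ops}, $Q^{\otimes r}$ preserves $\scrc_r$
for every $r$. Use induction on $r+\sum k_q$, starting from
$W_{(0)}=1=E_{(0)}$. If $k_1\ge1$, then
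\[
 W_K\;=\;u^{\otimes r}Q^{\otimes r}\,W_{(k_1-1,\ldots,k_r-1)} .
\]
If $k_1=0$ and $r\ge2$, then
\[
 W_K\;=\;1\wedge u^{\otimes(r-1)}Q^{\otimes(r-1)}\,W_{(k_2-1,\ldots,k_r-1)} .
\]
In both cases Lemma~\ref{lem.ops} proves the claim.

Now $P$ is a first-order differential operator whose leading coefficient is $A$,
and $A(0)=\phi_0\psi_0$. So $(P^ig)(0)$ equals $i!\,(\phi_0\psi_0)^i\,[s^i]g$
plus a fixed linear combination of the lower coefficients of $g$. Likewise
$[s^i](1-ys)^ig$ equals $[s^i]g$ plus a fixed linear combination of lower
coefficients. Applying row operations to \eqref{eq.an} and \eqref{eq.ell}, we get
\[
 \det(a_{p-1+k_q})_{p,q=1}^r
 \;=\;\psi_0^r\Bigl(\,\prod_{i=0}^{r-1}i!\,(\phi_0\psi_0)^i\Bigr)\,
 \ell_\delta(W_K).
\]
The right side belongs to $\scrs_r$. Lemma~\ref{lem.hankel} extends this to all
$r\times r$ minors.
\end{proof}

\subsection{The Hankel matrices}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
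Take $\Psi=1$ and $\kappa=0$ in Theorem~\ref{thm.general}. By \eqref{eq.ode} and
Proposition~\ref{prop.egf}, we then have $a_n=T_n(x,y,\lambda,\bphi)$. Each
Hankel minor of size $m$ is therefore a polynomial with coefficients in $\N$ in
$x,y,\lambda$ and the minors of size at most $m$ of $T_\infty(\bphi)$. This is
an identity in $\Z[x,y,\lambda,\bphi]$, so we may specialize $\bphi$ in any
commutative ring. For $m\le r$ the Toeplitz minors that occur are nonnegative
by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.yz}]
The sequence $(z^m/m!)_{m\ge0}$ is Toeplitz-TP in $\Q[z]$ with the
coefficientwise order \cite[Lemma~2.5]{CS}. Apply Theorem~\ref{thm.main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.kappa}]
Here \eqref{eq.ode} and Proposition~\ref{prop.egf} read
\[
 G'=\frac{\widetilde\Phi(G)\,(1-yG)^{-1}}{(1-zG)^{1+\kappa}}\,,\qquad
 \sum_{n\ge0}T_n(x,y,1,\bphi)\frac{t^n}{n!}=\frac{e^{xG}}{1-yG}\,.
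\]
Apply Theorem~\ref{thm.general} with $z$ in the role of $y$, with
$\widetilde\Phi$ in the role of $\Phi$, and with $\lambda=0$ and
$\Psi(s)=(1-ys)^{-1}$. Every minor of $T_\infty(\bpsi)$ is then zero or a power
of $y$ \cite[Lemma~2.2]{CS}.
\end{proof}

\subsection{The lower-triangular matrix}

\begin{proof}[Proof of Theorem~\ref{thm.triangle}]
Column $k$ of $\mathsf T(y,\lambda,\bphi)$ has exponential generating function
$(1-yG)^{-\lambda}G^k/k!$. Hence
\[
 \mathsf T(y,\lambda,\bphi)\;=\;
 \mathsf T(y,0,\bphi)\;\mathsf D\,T_\infty(\bm c)\,\mathsf D^{-1},
\]
where $\mathsf D=\mathrm{diag}(n!)_{n\ge0}$ and $\sum_mc_ms^m=(1-ys)^{-\lambda}$.
The first factor is the generic rooted-forest matrix, which is coefficientwise
TP$_r$ by \cite{Sokal}.

By the Jacobi--Trudi identity and the Littlewood--Richardson rule, every minor
of $T_\infty(\bm c)$ of size at most $r$ is a nonnegative combination of Schur
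functions $\sch_\pi$, with $\pi$ having at most $r$ rows, under the
specialization $h_m\mapsto c_m$. By the hook-content formula these equal
\[
 y^{|\pi|}\prod_{(i,j)\in\pi}\frac{\lambda+j-i}{\mathrm{hook}(i,j)}\,.
\]
The product is nonnegative if $\lambda\ge r-1$ or $\lambda\in\N$. This proves
sufficiency.

For necessity, consider the minor on rows $1,\ldots,m$ and columns
$0,\ldots,m-1$. The $(n,k)$ entry has degree at most $n-k$ in $y$, and its
coefficient of $y^{n-k}$ counts digraphs with no proper edges. So the
coefficient of $y^m$ in the minor is $\phi_0^{m(m+1)/2}$ times the value of the
same minor at $y=1$, $\Phi=1$. In that case $G=1-\sqrt{1-2t}$. Column operations
replace the generating function of column $k$ by
$(-1)^k(1-2t)^{(k-\lambda)/2}/k!$, whose $n$th entry is
\[
 \frac{(-1)^k}{k!}\,(\lambda-k)(\lambda-k+2)\cdots(\lambda-k+2n-2).
\]
Remove the factor $(-1)^k(\lambda-k)/k!$ from column $k$. What remains reduces
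by row operations to the Vandermonde determinant in the points $\lambda-k$,
which is $\prod_k(-1)^kk!$. The coefficient of $y^m$ is therefore
\[
 \phi_0^{m(m+1)/2}\,\lambda(\lambda-1)\cdots(\lambda-m+1).
\]
If $\lambda$ lies outside the stated set, this is negative for some $m\le r$.
\end{proof}

\section{Weighting the cyclic vertices: Proof of Theorem~\ref{thm.false}}
\label{sec.false}

A polynomial with nonnegative coefficients is no larger at $w=-1$ than at
$w=1$. We show that the Hankel determinants violate this inequality. At $w=1$
they come from a measure on a half-line with an exponential tail. At $w=-1$ that
tail persists, and a second tail appears on the negative half-line.

\begin{proposition}\label{prop.false}
Let $G(t)=t+O(t^2)$ be a real formal power series such that
\begin{equation}
 [t^n]\,\frac1{1-G(t)}\;=\;\int\eta^n\,d\sigma(\eta)\qquad(n\ge0),
 \label{eq.sigma}
\end{equation}
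where $\sigma$ is a probability measure whose support is an interval $[0,b]$,
and $\int\eta^2\,d\sigma\le2$. Fix $\lambda\in[0,1]$ and define polynomials
$a_n(w)$ by
\begin{equation}
 \sum_{n\ge0}a_n(w)\frac{t^{n+1}}{(n+1)!}\;=\;
 \sum_{j\ge0}\frac{(\lambda+1)\cdots(\lambda+j)}{(j+1)!}\,w^j\,G(t)^{j+1}.
 \label{eq.adef}
\end{equation}
Let $\Delta_k(w)=\det(a_{i+j}(w))_{0\le i,j<k}$. Then for some $c>0$ and all
large $k$ we have $\Delta_k(-1)\ge e^{ck^2}\Delta_k(1)>0$.
\end{proposition}

For $\lambda w\ne0$, the right side of \eqref{eq.adef} is
$[(1-wG)^{-\lambda}-1]/(\lambda w)$.

\subsection{Moment representations at $w=\pm1$}

\begin{lemma}\label{lem.measures}
Under the hypotheses of Proposition~\ref{prop.false} there are compactly
supported probability measures $\rho_+$ and $\rho_-$ on the real line such that
\[
 a_n(\pm1)\;=\;(n+1)!\int\eta^n\,d\rho_\pm(\eta)\qquad(n\ge0).
\]
The support of $\rho_+$ is contained in $[0,b]$. The support of $\rho_-$
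contains $b$ and a negative number.
\end{lemma}

\begin{proof}
By \eqref{eq.sigma} with $n=1$, the measure $d\rho=\eta\,d\sigma$ is a
probability measure. Its support is $[0,b]$. On $L^2(\rho)$ let $H$ be
multiplication by $\eta$, and let $\Pi$ be the orthogonal projection onto the
constants. For real $v$ put $H_v=H+(v-1)\Pi$, and let $\rho^{(v)}$ be the
spectral measure of $H_v$ at the constant function~1. Put
\[
 V_v(t)\;=\;\int\frac t{1-\eta t}\,d\rho^{(v)}(\eta).
\]
Then $V_1=G/(1-G)$ by \eqref{eq.sigma}. The resolvent identity gives
$V_v=V_1+(v-1)V_1V_v$, and hence
\begin{equation}
 V_v\;=\;\frac G{1-vG}\,.
 \label{eq.Vv}
\end{equation}

For real $g\in L^2(\rho)$, the Cauchy--Schwarz inequality gives
\[
 \langle\Pi g,g\rangle=\Bigl(\int g\,\eta\,d\sigma\Bigr)^2
 \le\int g^2\eta^2\,d\sigma=\langle Hg,g\rangle .
\]
Thus $0\le H_v\le b$ for $0\le v\le1$, and for these $v$ the measure
$\rho^{(v)}$ is supported in $[0,b]$.

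The vector 1 is cyclic for $H_{-1}$, because $H_{-1}^n1$ is a monic polynomial
of degree $n$ in $\eta$. So the support of $\rho^{(-1)}$ is the spectrum of
$H_{-1}$. By Weyl's theorem on the invariance of the essential spectrum under
finite-rank perturbations, it contains $[0,b]$. But the mean of $\rho^{(-1)}$ is
$\int\eta^2\,d\sigma-2\le0$. Its support must therefore also contain a negative
number.

The numbers $(\lambda+1)\cdots(\lambda+j)/(j+1)!$ are the moments of a
probability measure $\gamma$ on $[0,1]$. This is the beta distribution with
parameters $(1+\lambda,1-\lambda)$ if $\lambda<1$, and the point mass at 1 if
$\lambda=1$. In either case 1 is in its support. Put
\[
 \rho_\pm\;=\;\int\rho^{(\pm v)}\,d\gamma(v).
\]
The formula for $a_n(\pm1)$ follows from \eqref{eq.adef} and \eqref{eq.Vv}, and
$\rho_+$ is supported in $[0,b]$. Finally, $\rho^{(v)}$ is weakly continuous in
$v$. An open set of positive $\rho^{(-1)}$-measure therefore has positive
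$\rho^{(v)}$-measure for all $v$ near $-1$, and hence positive
$\rho_-$-measure. So the support of $\rho_-$ contains that of $\rho^{(-1)}$.
\end{proof}

\subsection{Comparison of the determinants}

Let $m$ be a positive measure on the real line with infinite support and finite
moments. Put
\[
 h_j(m)\;=\;\min\Bigl\{\int p^2\,dm\colon\ p\text{ real and monic of degree }j\Bigr\}.
\]
It is classical \cite[Chapters~2 and~3]{Szego} that the $k\times k$ Hankel
determinant of the moments of $m$ equals $h_0(m)\cdots h_{k-1}(m)$, which is
positive. We need one explicit example, a Meixner--Pollaczek weight.

\begin{lemma}\label{lem.MP}
For $\alpha,\beta>0$ let
$dm(\xi)=\bigl(e^{\xi/\beta}+e^{-\xi/\alpha}\bigr)^{-1}d\xi$ on the real line.
Then
\[
 h_j(m)\;=\;j!^2\,R^{2j+1},\qquad\text{where}\quad
 R=\frac{\beta\theta}{\sin\theta}\,,\quad
 \theta=\frac{\pi\alpha}{\alpha+\beta}\,.
\]
\end{lemma}

\begin{proof}
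Euler's beta integral gives
$\int e^{t\xi}\,dm=\beta\theta/\sin(\theta-\beta\theta t)$ for small $|t|$. Use
the identity
\[
 \sin\theta\,\sin(\theta-X-Y)\;=\;\sin(\theta-X)\sin(\theta-Y)-\sin X\sin Y
\]
and expand a geometric series. The result is
\[
 \int e^{(s+t)\xi}\,dm\;=\;\beta\theta\sin\theta\sum_{j\ge0}f_j(s)f_j(t),
 \qquad
 f_j(t)=\frac{\sin^j(\beta\theta t)}{\sin^{j+1}(\theta-\beta\theta t)}\,.
\]
Since $f_j(t)=(\beta\theta t)^j/\sin^{j+1}\theta+O(t^{j+1})$, taking Taylor
coefficients in $s$ and $t$ gives a triangular factorization of the Hankel
matrix. Its $j$th pivot is
$\beta\theta\sin\theta\,[f_j^{(j)}(0)]^2=j!^2R^{2j+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.false}]
Let $Z$ have density $\zeta e^{-\zeta}$ on $(0,\infty)$, so that its $n$th
moment is $(n+1)!$. Let $m_\pm$ be the law of $\eta Z$, where $\eta$ has law
$\rho_\pm$ and is independent of $Z$. By Lemma~\ref{lem.measures}, $a_n(\pm1)$
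is the $n$th moment of $m_\pm$. Neither $\rho_+$ nor $\rho_-$ is concentrated
at 0 (the mean of $\rho_+$ is at least that of $\rho^{(0)}$, which is the
variance of $\sigma$). So both measures $m_\pm$ have infinite support, and
\begin{equation}
 \Delta_k(\pm1)\;=\;\prod_{j<k}h_j(m_\pm)\;>\;0 .
 \label{eq.prod}
\end{equation}

Choose $\alpha>0$ such that the support of $\rho_-$ contains a point less than
$-\alpha$. As $\beta\uparrow b$, the number $R$ of Lemma~\ref{lem.MP} tends to
$b\theta_0/\sin\theta_0$, where $\theta_0=\pi\alpha/(\alpha+b)\in(0,\pi)$. This
limit exceeds $b$. We can therefore fix $\beta$ and $B$ with
\[
 0<\beta<b<B<R .
\]

{\em Upper bound at $w=1$.} The Laguerre polynomial $L_j$ has leading
coefficient $(-1)^j/j!$ and satisfies $|L_j(\xi)|\le e^{\xi/2}$ for $\xi\ge0$
\cite[eq.~(7.21.3)]{Szego}. Test with $p(\xi)=(-B)^jj!\,L_j(\xi/B)$. Since
$\rho_+$ is supported in $[0,b]$, we obtain
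\begin{equation}
 h_j(m_+)\;\le\;j!^2B^{2j}\int e^{\xi/B}\,dm_+
 \;\le\;j!^2B^{2j}\,(1-b/B)^{-2}.
 \label{eq.upper}
\end{equation}

{\em Lower bound at $w=-1$.} For fixed $\eta\ne0$, the variable $\eta Z$ has
density $|\xi|\,\eta^{-2}e^{-\xi/\eta}$ on the half-line $\xi/\eta>0$. The
measure $\rho_-$ has compact support, and it gives positive mass to
$(\beta',\infty)$ and to $(-\infty,-\alpha')$ for some $\beta'>\beta$ and
$\alpha'>\alpha$. Hence, for some $\epsilon_0>0$, the measure $m_-$ dominates
the density that equals $\epsilon_0\,\xi\,e^{-\xi/\beta'}$ for $\xi>0$ and
$\epsilon_0|\xi|\,e^{\xi/\alpha'}$ for $\xi<0$. It follows that
\[
 dm_-\;\ge\;\epsilon\,\xi^2\,dm
\]
for some $\epsilon>0$, where $m$ is the measure of Lemma~\ref{lem.MP}. If $p$
is monic of degree $j$, then $\xi p$ is monic of degree $j+1$. Therefore
\begin{equation}
 h_j(m_-)\;\ge\;\epsilon\,h_{j+1}(m)\;\ge\;\epsilon\,j!^2R^{2j+3}.
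 \label{eq.lower}
\end{equation}

Combining \eqref{eq.prod}--\eqref{eq.lower}, we conclude that
\[
 \frac{\Delta_k(-1)}{\Delta_k(1)}\;\ge\;
 \bigl[\epsilon R^3(1-b/B)^2\bigr]^k\,\Bigl(\frac RB\Bigr)^{k(k-1)} .
\]
Since $R>B$, the proposition follows.
\end{proof}

\subsection{Application to the digraph polynomials}

\begin{proof}[Proof of Theorem~\ref{thm.false}]
(a) We have $1/[1-T(t)]=\sum_nn^nt^n/n!$, and by \cite{Bouwkamp} (see also
\cite[Section~1]{CS}),
\[
 \frac{n^n}{n!}\;=\;\frac1\pi\int_0^\pi
 \Bigl(\frac{\sin\nu}\nu\,e^{\nu\cot\nu}\Bigr)^{n}d\nu .
\]
The function in parentheses decreases continuously from $e$ to 0. So $G=T$
satisfies \eqref{eq.sigma} with a measure whose support is $[0,e]$ and whose
second moment is $2^2/2!=2$. By \eqref{def.D}, the polynomials in
\eqref{eq.adef} are $D_{n+1}(w,\lambda)/(\lambda w)$.
Proposition~\ref{prop.false} gives the inequality. Since
$\Delta_k(-1)>\Delta_k(1)$, the coefficients of the odd powers of $w$ in
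$\Delta_k(w)$ have a negative sum.

(b) Set $x=0$ and $\lambda=1$. The $n$th polynomial has total degree at most
$n$ in $w,y$. Its homogeneous part of degree $n$ counts digraphs with no proper
edges, so it is $\phi_0^n$ times the corresponding polynomial for $\Phi=1$.
Each Hankel minor for $\Phi=1$ is thus, up to a positive factor, a homogeneous
component of the corresponding minor for $\Phi$. It therefore suffices to treat
$\Phi=1$, and we may then set $y=1$. Now $G=1-\sqrt{1-2t}$, so that
$1/(1-G)=(1-2t)^{-1/2}$. Equation \eqref{eq.sigma} holds with the arcsine law
on $[0,2]$, whose second moment is $3/2$. By Propositions~\ref{prop.egf}
and~\ref{prop.false}, the Hankel minor $w^k\Delta_k(w)$ has a negative
coefficient when $k$ is large.
\end{proof}

\noindent{\bf Remarks.}
1. For ordered forests, $\rho_-$ has an atom at $-1/e$, because $T(-e)=-1$. The
ratio $R/B$ can then be taken arbitrarily close to $\theta/\sin\theta$ with
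$\theta=\pi/(1+e^2)$, which is about $1.024$. This is so near to 1 that the
effect need not be visible in small determinants. We have not found the
smallest $k$ for which $\Delta_k(w)$ has a negative coefficient.

2. The restriction $\lambda\le1$ is used only to obtain the positive measure
$\gamma$. We have not decided whether $(D_n(w,\lambda))_{n\ge0}$ fails to be
coefficientwise Hankel-TP in $w$ for each fixed $\lambda>1$.

\begin{thebibliography}{99}

\bibitem{AY} A. Amanov and D. Yeliussizov, Determinantal formulas for dual
Grothendieck polynomials, Proc. Amer. Math. Soc. {\bf 150} (2022).

\bibitem{Bouwkamp} C.J. Bouwkamp, Solution to Problem 85-16: A conjectured
definite integral, SIAM Rev. {\bf 28}, 568--569 (1986).

\bibitem{CS} X. Chen and A.D. Sokal, Total positivity of some polynomial
matrices that enumerate labeled trees and forests, II: Rooted labeled trees and
partial functional digraphs, arXiv:2302.03999. Statement numbers refer to the
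version of February 2023.

\bibitem{DR} D. Dumont and A. Ramamonjisoa, Grammaire de Ramanujan et arbres de
Cayley, Electron. J. Combin. {\bf 3}, no.~2, \#R17 (1996).

\bibitem{FMP} L. Ferroni, A.H. Morales and G. Panova, Skew shapes, Ehrhart
positivity and beyond, arXiv:2503.16403.

\bibitem{Galashin} P. Galashin, A Littlewood--Richardson rule for dual stable
Grothendieck polynomials, J. Combin. Theory A {\bf 151}, 23--35 (2017);
arXiv:1501.00051.

\bibitem{IN} T. Ikeda and H. Naruse, $K$-theoretic analogues of factorial Schur
$P$- and $Q$-functions, Adv. Math. {\bf 243}, 22--66 (2013).

\bibitem{Kim} J.S. Kim, Jacobi--Trudi formula for refined dual stable
Grothendieck polynomials, J. Combin. Theory A {\bf 180} (2021).

\bibitem{LP} T. Lam and P. Pylyavskyy, Combinatorial Hopf algebras and
$K$-homology of Grassmannians, Int. Math. Res. Not. (2007), rnm125.

\bibitem{Sokal} A.D. Sokal, Total positivity of some polynomial matrices that
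enumerate labeled trees and forests, I: Forests of rooted labeled trees,
Monatsh. Math. {\bf 200}, 389--452 (2023); arXiv:2105.05583.

\bibitem{Stanley} R.P. Stanley, {\em Enumerative Combinatorics}, vol.~2
(Cambridge University Press, Cambridge, 1999).

\bibitem{Szego} G. Szeg\H{o}, {\em Orthogonal Polynomials}, 4th ed.
(American Mathematical Society, Providence RI, 1975).

\bibitem{Zhu22} B.-X. Zhu, Coefficientwise Hankel-total positivity of the
row-generating polynomials for the output matrices of certain production
matrices, arXiv:2202.03793.

\bibitem{Zhu26} B.-X. Zhu, Coefficientwise Hankel-total positivity from a
universal cumulant lifting, arXiv:2611.01172 (November 2026).

\end{thebibliography}
\end{document}
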